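# Sorting by Slope and Translational Packing of Convex Polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to pack $n$ convex polyhedra by translations into a box of minimum volume. Constant-factor approximations are known for the planar problem, and in three dimensions when the pieces may be rotated. For translations in three dimensions, the factor $n$ is trivial, and Aamand, Abrahamsen, Bartlmae, Khan, Kleist and Tóth [2026] asked whether any non-trivial guarantee is possible.

We answer this question with a polynomial-time $n^{o(1)}$-approximation algorithm. The same ratio holds for convex containers and, under mild restrictions on the pieces, for strip packing and bin packing.

Our starting point is the insight of Aamand, Abrahamsen, Beretta and Kleist [SODA 2023] that the space wasted by a planar packing is governed by the cost of a sorting problem on the slopes of the pieces. We define such a sorting cost for polyhedra. It can be attained by a two-dimensional analogue of a fan. Conversely, every packing pays this cost up to a factor $n^{o(1)}$. The proof of the converse uses the theorem of Wang and Zahl on Kakeya sets.

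We also show that $n$ pieces of diameter at most $1$ and total volume $V$ can always be translated into a box of volume $O(V+\sqrt n)$. This bound is tight.

## 1 Introduction

In many packing tasks, the objects cannot be turned. A part in a 3D printer may have a prescribed orientation, and a blank that is cut from a crystal or a block of timber has to follow the lattice or the grain. All that remains is to choose a position for each object.

We consider such *translational* packing problems for convex polyhedra, which we call *pieces*.

- In Volume-Packing, we minimize the volume of the axis-parallel bounding box of the packing.
- In Hull-Packing, we minimize the volume of its convex hull.
- In Strip-Packing, the container is $[0,1]^2\times[0,\infty)$, and we minimize the height used.
- In Bin-Packing, we minimize the number of unit cubes used.

Giving every piece a box of its own, as wide in each coordinate as the widest piece, is an $n$-approximation for Volume-Packing. Aamand, Abrahamsen, Bartlmae, Khan, Kleist and Tóth [2, Section 7] asked whether there is an algorithm with a non-trivial guarantee for problems such as volume packing or strip packing of convex polyhedra. We show that the ratio can be made smaller than every fixed positive power of $n$.

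For Strip-Packing we need one parameter. The *shadow* of a piece is its projection to the $xy$-plane. Its *reach* is the union of all translates of the shadow that lie in $[0,1]^2$. Let $\omega$ be the smallest area of a reach.

**Theorem 1.** *There is a function $R(n)=n^{o(1)}$ such that the following ratios are achieved by deterministic polynomial-time algorithms, where $n$ is the number of pieces.*

*(a) Volume-Packing: $O(R(n))$.*

*(b) Hull-Packing: $O(R(n))$.*

*(c) Strip-Packing: $O(R(n)\log(2/\omega))$.*

*(d) Bin-Packing: $O(R(n)/\eta^3)$, if every piece has width at most $1-\eta$ in each coordinate.*

Parts (a) and (b) hold for arbitrary pieces. Part (c) allows pieces that are as wide as the strip. Its ratio is $n^{o(1)}$ whenever all vertex coordinates are multiples of $1/N$ with $\log N=n^{o(1)}$, since then $\omega\ge 1/(2N^2)$. The ratio is also $n^{o(1)}$ if every shadow has width at most $1-\eta$ in at least one coordinate, for a constant $\eta>0$, since then $\omega\ge\eta$.

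The volume of the pieces is too weak a lower bound to prove Theorem 1. Our second result determines how much additional space may be needed.

**Theorem 2.** *Any $n$ pieces of diameter at most $1$ and total volume $V$ can be packed by translations, in polynomial time, into an axis-parallel box of volume $O(V+\sqrt n)$. Neither term can be improved by more than a constant factor.*

Whether Volume-Packing has a constant-factor approximation remains open. We also do not know whether the dependence on $\omega$ and $\eta$ can be removed from Theorem 1.

### 1.1 Sorting pieces by slope in three dimensions

Alt, de Berg and Knauer [3] pack convex polygons of similar height in the order of their slopes, so that they form a fan. Aamand, Abrahamsen, Beretta and Kleist [1] found a converse. If two neighbouring pieces have different slopes, the gap between them is at least proportional to the difference. A packing therefore yields an ordering of the slopes, and it pays the sum of the differences of consecutive slopes. They used this *sorting cost* to prove lower bounds for online algorithms in the plane. We use it to estimate the offline optimum in space.

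Up to constant factors, a convex polyhedron is a plank with a length, a breadth and a thickness. Its orientation is given by the direction of its long axis and the tilt of its broad face. We sort by these two quantities in separate steps.

First, planks with nearly the same direction are stacked face to face, along a short path through their tilts. The stacks are cut into rods with square cross-sections. The total length of the paths, suitably weighted, is our sorting cost.

Second, the rods are arranged in fans. The slope of a rod is a vector in $\mathbb R^2$, so slopes have no sorted order. We replace sorting by an optimal assignment of slopes to grid points, which makes all rods diverge.

The main difficulty is to show that no packing does much better. An optimal packing may place planks of very different directions on top of each other, and one gap may then serve many of our stacks at once.

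### 1.2 Relation to previous work on packing

**Packing in the plane.** Constant-factor approximations for translational packing of convex polygons were given in [3] for containers of minimum area and in [1] for several other objectives. Kurpisz and Suter [9] improved the constants. Online, no constant ratio is possible for strip packing [1], but a polylogarithmic ratio is [2].

**Packing in space.** Alt and Scharf [5] gave constant-factor approximations for axis-parallel boxes under translations and for convex polyhedra under rigid motions. The closest work to ours is by Alt, Cheong, Park and Scharf [4], who obtained a constant factor for translating two-dimensional unit disks in space. Stacking flat objects along a travelling salesperson path through their normals is their idea. Disks have no long axis, so the interaction between different directions does not arise for them. For general convex pieces in space, polylogarithmic competitive ratios are impossible online [2].

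**Sack theorems.** If rotations are allowed, convex bodies of bounded diameter and bounded total volume fit into a bounded box [8]. This fails for translations, since some sets of $n$ unit disks need volume $\Omega(\sqrt n)$ [4]. By Theorem 2, no other convex shapes are asymptotically worse.

### 1.3 Packing and Kakeya sets

Bounding the number of stacks that share a gap leads to the question of how much thin tubes with different directions can overlap. This is the Kakeya problem. We use the following special case of its recent solution in three dimensions.

**Theorem 3 (Wang and Zahl [12, Theorem 1.2]).** *For every $\varepsilon>0$ there is $r_0>0$ such that the following holds for $0<r\le r_0$. Consider unit segments in $\mathbb R^3$ whose directions are $r$-separated and whose $r$-neighbourhoods lie in a unit ball. Then the union of these neighbourhoods has volume at least $r^{\varepsilon}$ times the sum of their volumes.*

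This theorem enters only the analysis, and the algorithm does not depend on $\varepsilon$. Theorem 2 does not use it.

### 1.4 Structure of the paper

Section 2 fixes notation. Section 3 defines the sorting cost and states its relation to packing. We prove the lower bound in Section 4 and give the algorithm in Section 5. Section 6 derives Theorems 1 and 2.

## 2 Terminology

A piece has non-empty interior and is given by its vertices, which are rational. Its *size* is the largest of its three coordinate widths. Its *difference body* is $P-P=\{p-p':p,p'\in P\}$, which is centred at the origin and contains a translate of $P$. A *packing* consists of one translate of each piece, with pairwise disjoint interiors.

We write $|S|$ for the volume of a set in space, $\#F$ for the cardinality of a finite set, and $\|\cdot\|$ for the maximum norm. Powers of two may have negative exponents. Throughout, $n\ge2$ is an upper bound on the number of pieces, and $V$ is their total volume.

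The *halo* of a packing is the Minkowski sum of the union of its pieces with $[-1,1]^3$. Let $W$ be the infimum of the volume of the halo over all packings. Note that $W\ge\max\{8,V\}$.

A *$\delta$-tube* with *slope* $(s,u)\in[-2,2]^2$ is a translate of
$$\{(x,y,z): |x|\le1,\ |y-sx|\le\delta,\ |z-ux|\le\delta\}.$$
Let $\kappa(n)$ be the smallest number such that
$$\sum_{T\in\mathcal T}|T|\le\kappa(n)\,\Big|\bigcup_{T\in\mathcal T}T\Big| \tag{1}$$
for every $\delta\in[1/(8n),1]$ and every family $\mathcal T$ of $\delta$-tubes whose slopes have pairwise distance at least $\delta$ in the maximum norm. The function $\kappa$ is non-decreasing and at least $1$. We prove Theorem 1 with
$$R(n):=\kappa(n)\log^3n.$$
In particular, a polylogarithmic bound on $\kappa$ would make $R$ polylogarithmic.

**Lemma 4.** *We have $\kappa(n)=n^{o(1)}$.*

*Proof.* Fix $\varepsilon>0$ and a family $\mathcal T$ as above, and let $r:=\delta/100$. If $r>r_0$, then $\#\mathcal T\le(4/\delta+1)^2=O_\varepsilon(1)$, and (1) holds with this factor.

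Otherwise, consider in each tube the unit segment on its axis that has the same centre. The $r$-neighbourhood of this segment lies in the tube and has a constant fraction of its volume. For slopes $v,v'\in[-2,2]^2$, the sine of the angle between $(1,v)$ and $(1,v')$ is at least $\|v-v'\|/9$. Hence the directions are $r$-separated.

Group the segments by the cell of a grid of side $1/10$ that contains their centre. The neighbourhoods in one group lie in the unit ball around the centre of the cell, and every point lies in $O(1)$ of these balls. Applying Theorem 3 to each group and summing gives (1) with the factor $O(r^{-\varepsilon})=O_\varepsilon(n^\varepsilon)$. ∎

## 3 The connection between sorting and packing

In Sections 3–5, all pieces have size at most $1$. A *plank* is a set that, after a permutation of the coordinates, has the form
$$B=\{(x,y,z): |x|\le a,\ \ |y-sx|\le b,\ \ |z-tx-q(y-sx)|\le c\},$$
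where $a\ge b\ge c>0$ and $s,t,q\in[-1,1]$. Its volume is $8abc$, and its long axis has direction $(1,s,t)$. Let $\gamma:=1/256$.

**Lemma 5.** *For every piece $P$, we can compute in polynomial time a plank $B$ such that $P-P\subseteq B$ and the interior of $P$ contains a translate of $\gamma B$. Moreover, $a$ and $b$ are powers of two, and $a\le4$.*

*Proof.* Let $D:=P-P$, and let $d_1$ be a vertex of $D$ of largest maximum norm. After permuting the coordinates and possibly negating $d_1$, we have $d_1=a'(1,s,t)$ with $0<a'\le1$ and $s,t\in[-1,1]$.

Put $y':=y-sx$ and $z':=z-tx$. Let $d_2$ be a vertex of $D$ maximizing $\max\{|y'|,|z'|\}$, and call this maximum $b'$. Then $0<b'\le2a'$. After possibly exchanging $y$ with $z$ and negating $d_2$, we have $y'(d_2)=b'$. Let $q:=z'(d_2)/b'\in[-1,1]$. Finally, let $d_3$ be a vertex maximizing $z'-qy'$, and call this maximum $c$. Then $0<c\le2b'$.

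In the coordinates $(x/a',\,y'/b',\,(z'-qy')/c)$, the body $D$ lies in the cube $[-1,1]^3$, and
$$d_1=(1,0,0),\qquad d_2=(*,1,0),\qquad d_3=(*,*,1),$$
where each $*$ is in $[-1,1]$. By back substitution, every point of the cube equals $\lambda_1d_1+\lambda_2d_2+\lambda_3d_3$ with $|\lambda_3|\le1$, $|\lambda_2|\le2$ and $|\lambda_1|\le4$. As $D$ is convex and symmetric, the cube lies in $7D$.

Let $a$ and $b$ be the least powers of two with $a\ge4a'$ and $b\ge2b'$. Then $4\ge a\ge b\ge c$, and the resulting plank satisfies $D\subseteq B\subseteq56D$. Place the centroid of $P$ at the origin. The classical inclusion $-P\subseteq3P$ for convex bodies in $\mathbb R^3$ [6] gives $D\subseteq4P$. Thus $\gamma B\subseteq\frac{224}{256}P$, which lies in the interior of $P$. ∎

Let $\tau$ be the largest power of two with $\tau\le1/n$. In every plank, we replace $a$ and $b$ by $\max\{a,\tau\}$ and $\max\{b,\tau\}$. A plank that now has $b=\tau$ is called *narrow*, and its volume is at most $32\tau^2$. All other planks are unchanged. Hence the planks have total volume $O(V+1)$.

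A *class* consists of all planks with the same permutation of the coordinates and the same values of $a$ and $b$. There are $O(\log^2n)$ classes. When discussing a class, we use its permuted coordinates and write $\delta:=b/a$. Then $\delta\in[1/(8n),1]$, and $1/\delta$ is an integer.

A *bundle* consists of all planks of a class with the same rounded direction
$$(s_0,t_0):=(\delta\lfloor s/\delta\rfloor,\ \delta\lfloor t/\delta\rfloor)\in[-1,1]^2.$$
A class has at most $9/\delta^2$ bundles. The *tilt* of a plank is the point
$$(\alpha,q)\in[-2,2]^2,\qquad\text{where}\qquad\alpha:=\frac{(t-t_0)-q(s-s_0)}{\delta}.$$
As we will see in Section 5.1, the tilt is the gradient of the broad face in coordinates adapted to the bundle.

For a bundle $\mathcal B$, let $\operatorname{mst}(\mathcal B)$ be the length, in the maximum norm, of a minimum spanning tree of its tilts. The *sorting cost* of the instance is
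$$\operatorname{cost}:=\sum_{\text{bundles }\mathcal B}ab^2\operatorname{mst}(\mathcal B),$$
where $a$ and $b$ are those of the class of $\mathcal B$.

**Theorem 6.** *For any set of at most $n$ pieces of size at most $1$, the following holds.*

*(a) $\operatorname{cost}=O(R(n)\,W)$.*

*(b) The difference bodies of the pieces can be packed in polynomial time into $O(\log n+V+\operatorname{cost})$ axis-parallel cubes of side $128$.*

We estimate spanning trees by the usual hierarchy of nets. A *scale* is a number $\rho\in\{1,\frac12,\frac14,\dots,\tau\}$. For each bundle $\mathcal B$ and scale $\rho$, fix an inclusion-maximal subset $N_\rho(\mathcal B)\subseteq\mathcal B$ whose tilts have pairwise distance greater than $\rho$.

**Lemma 7.** *Every bundle satisfies $\operatorname{mst}(\mathcal B)\le\tau\cdot\#\mathcal B+4\sum_\rho\rho\cdot\#N_\rho(\mathcal B)$, where the sum is over all scales.*

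*Proof.* By maximality, we can join every plank to $N_\tau(\mathcal B)$ by an edge of length at most $\tau$. For $\rho<1$, we can likewise join every member of $N_\rho(\mathcal B)$ to $N_{2\rho}(\mathcal B)$ by an edge of length at most $2\rho$. Finally, we join the members of $N_1(\mathcal B)$ by a path, whose edges have length at most $4$. The resulting graph is connected. ∎

## 4 Lower bound: every packing pays the sorting cost

We first describe the idea. Take planks whose tilts are $\rho$-separated within each bundle, and look at their pieces in an arbitrary packing. We surround a flat sheet inside each piece by a *cushion* of thickness about $\rho b$. The total volume of the cushions is proportional to the contribution of scale $\rho$ in Lemma 7, so we need to show that the cushions do not overlap too much.

The sheets cannot cross, so two cushions meet only if their sheets are almost parallel. For a group of almost parallel sheets, we stretch space by the factor $1/\rho$ across the sheets. This turns the cushions into tubes, a rescaling that is familiar from work on the Kakeya problem [12]. Tilts were defined so that these tubes have essentially different slopes.

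**Lemma 8.** *Fix a class with $b>\tau$ and a scale $\rho$. Let $F$ be the union of the sets $N_\rho(\mathcal B)$ over the bundles of the class. Then*
$$ab^2\rho\cdot\#F=O(\kappa(n)\,W).$$

*Proof.* Consider any packing of the pieces. By Lemma 5, for each plank $B_i\in F$ there is a point $o_i=(x_i,y_i,z_i)$ such that $o_i+\gamma B_i$ lies in the interior of the corresponding packed piece. Define
$$p_i:=t_i-q_is_i,\qquad f_i(x,y):=z_i+p_i(x-x_i)+q_i(y-y_i).$$
Let $\beta:=\gamma/2$. The *sheet* of $B_i$ is the graph of $f_i$ over the parallelogram
$$\Delta_i:=\{(x,y):|x-x_i|\le2\beta a,\ \ |y-y_i-s_i(x-x_i)|\le2\beta b\}.$$
The sheet lies in $o_i+\gamma B_i$, so the sheets are pairwise disjoint. The *cushion* of $B_i$ is
$$E_i:=\{(x,y,z):|x-x_i|\le\beta a,\ \ |y-y_i-s_i(x-x_i)|\le\beta b,\ \ |z-f_i(x,y)|\le2\beta\rho b\}.$$
Its volume is $16\beta^3ab^2\rho$. It lies in the halo, because $2\beta\rho b\le1$.

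Partition $F$ into *groups* according to the rounded gradient $(\rho\lfloor p_i/\rho\rfloor,\rho\lfloor q_i/\rho\rfloor)$.

**Claim 1.** *Every point lies in cushions of at most $81$ groups.*

*Proof of Claim.* Suppose that $(x,y,z)\in E_i\cap E_j$ with $i\ne j$. Then $|f_i(x,y)-f_j(x,y)|\le4\beta\rho b$. Consider the axis-parallel square with centre $(x,y)$ and side $\beta b$. It lies in $\Delta_i\cap\Delta_j$, since $b\le a$ and $|s_i|,|s_j|\le1$. The sheets are disjoint, so the affine function $f_i-f_j$ has no zero in this square. Therefore
$$\frac{\beta b}{2}\big(|p_i-p_j|+|q_i-q_j|\big)<|f_i(x,y)-f_j(x,y)|\le4\beta\rho b.$$
Thus the gradients of any two cushions through the point differ by less than $8\rho$ in each coordinate. This leaves at most $9$ rounded values per coordinate. ∎

**Claim 2.** *Every group $G$ satisfies $\sum_{B_i\in G}|E_i|\le120\,\kappa(n)\,\big|\bigcup_{B_i\in G}E_i\big|$.*

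*Proof of Claim.* Let $(\bar p,\bar q)$ be the rounded gradient of $G$, and note that $|\bar q|\le1$. Apply the linear map
$$\Phi(x,y,z):=\frac1{\beta a}\Big(x,\ y,\ \frac{z-\bar px-\bar qy}{\rho}\Big),$$
which preserves ratios of volumes. For $B_i\in G$, put
$$p_i':=\frac{p_i-\bar p}{\rho}\in[0,1),\qquad q_i':=\frac{q_i-\bar q}{\rho}\in[0,1),\qquad u_i:=p_i'+q_i's_i\in[-2,2].$$
In coordinates $(X,Y,Z)$ centred at $\Phi(o_i)$, the set $\Phi(E_i)$ is given by
$$|X|\le1,\qquad|Y-s_iX|\le\delta,\qquad|Z-p_i'X-q_i'Y|\le2\delta.$$
We have $Z-p_i'X-q_i'Y=(Z-u_iX)-q_i'(Y-s_iX)$. Hence $\Phi(E_i)$ contains a $\delta$-tube $T_i$ with slope $(s_i,u_i)$, and $|T_i|=|\Phi(E_i)|/2$.

We show that an axis-parallel square of side $2\delta$ contains the slope $(s_i,u_i)$ for at most $60$ planks of $G$. The definitions of $p_i$ and $u_i$ give
$$t_i=\bar p+\bar qs_i+\rho u_i. \tag{2}$$
For the planks in question, $s_i$ ranges over an interval of length $2\delta$. By (2), $t_i$ ranges over an interval of length at most $4\delta$. These planks therefore belong to at most $3\cdot5=15$ bundles.

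Fix one such bundle, with rounded direction $(s_0,t_0)$. Substituting (2) into the definition of the tilt yields
$$\delta\alpha_i=(\bar p+\bar qs_0-t_0)+\rho u_i-(q_i-\bar q)(s_i-s_0).$$
The first term does not depend on $i$. The second ranges over an interval of length $2\rho\delta$, and the last product lies in $[0,\rho\delta)$. So the values $\alpha_i$ lie in an interval of length $3\rho$. The tilts have pairwise distance greater than $\rho$, whereas the values $q_i$ differ by less than $\rho$. Hence the values $\alpha_i$ differ pairwise by more than $\rho$, and the bundle contributes at most $4$ planks. This gives the bound $60$.

We can thus greedily select at least $\#G/60$ of the tubes $T_i$ whose slopes have pairwise distance at least $\delta$. All cushions have the same volume, so applying (1) to the selected tubes proves the claim. ∎

Together, the two claims give
$$16\beta^3ab^2\rho\cdot\#F=\sum_{B_i\in F}|E_i|\le120\cdot81\cdot\kappa(n)\,\Big|\bigcup_{B_i\in F}E_i\Big|.$$
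The union lies in the halo, and the packing was arbitrary. The lemma follows. ∎

*Proof of Theorem 6(a).* Every bundle has $\operatorname{mst}(\mathcal B)\le4\cdot\#\mathcal B$. So the narrow planks contribute at most $4\tau^2\cdot4n=O(1)$ to the sorting cost.

Consider a class with $b>\tau$, and sum Lemma 7 over its bundles with weight $ab^2$. The terms $\tau\cdot\#\mathcal B$ contribute at most $ab^2\tau n\le64$. By Lemma 8, each of the $O(\log n)$ scales contributes $O(\kappa(n)W)$. There are $O(\log^2n)$ classes and $W\ge8$, so $\operatorname{cost}=O(\kappa(n)\log^3n\cdot W)$. ∎

## 5 Upper bound: packing at the sorting cost

Fix a class. A *rod* with *slope* $v\in[-1,1]^2$ is a translate of
$$\{(x,y,z):|x|\le a,\ \|(y,z)-xv\|\le6b\}.$$
We pack planks into rods, rods into small cubes, and small cubes into cubes of side $128$.

### 5.1 Stacking planks in rods

**Lemma 9.** *A bundle $\mathcal B$ can be packed in polynomial time into at most*
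$$1+2\sum_{B_i\in\mathcal B}\frac{c_i}{b}+6\operatorname{mst}(\mathcal B)$$
*rods, whose slope is the rounded direction $(s_0,t_0)$ of the bundle.*

*Proof.* Use the coordinates
$$X:=x/a,\qquad Y:=(y-s_0x)/b,\qquad Z:=(z-t_0x)/b.$$
For a plank $B_i$ of the bundle, we have
$$y-s_ix=b\Big(Y-\frac{s_i-s_0}{\delta}X\Big),\qquad z-t_ix-q_i(y-s_ix)=b\,(Z-\alpha_iX-q_iY).$$
With $h_i:=c_i/b\le1$, the plank is therefore contained in the plate
$$|X|\le1,\qquad|Y|\le2,\qquad|Z-\alpha_iX-q_iY|\le h_i.$$

Number the planks $1,\dots,m$ in the order of a depth-first traversal of a minimum spanning tree of the tilts $\theta_i:=(\alpha_i,q_i)$. Then $\sum_{i<m}\|\theta_{i+1}-\theta_i\|\le2\operatorname{mst}(\mathcal B)$. Raise plate $i$ by $Z_i$, where
$$Z_1:=0,\qquad Z_{i+1}:=Z_i+h_i+h_{i+1}+3\|\theta_{i+1}-\theta_i\|.$$
On the rectangle $|X|\le1$, $|Y|\le2$, the functions $\alpha_iX+q_iY$ and $\alpha_{i+1}X+q_{i+1}Y$ differ by at most $3\|\theta_{i+1}-\theta_i\|$. So each plate lies above its predecessor over the whole rectangle, and all plates have disjoint interiors.

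For each integer $j$, take the plates with $\lfloor Z_i\rfloor=j$ and lower them together by $j$. They then satisfy $|Z|\le1+1+2+2=6$, so they lie in one rod. We use at most $1+Z_m$ rods, which gives the stated bound. ∎

### 5.2 Arranging rods in a fan

On the line, sorting matches positions $g_i$ with slopes $v_i$ such that $(g_i-g_j)(v_i-v_j)\ge0$ for all $i,j$. With an inner product in place of the product, such a matching exists in every dimension. This monotonicity, and the fact that the resulting trajectories do not meet, are standard in optimal transport [7, 10]. Turpin, Michael and Kumar [11] use them to route robots without collisions.

**Lemma 10.** *Any set of at most $1/\delta^2$ rods can be packed in polynomial time into an axis-parallel cube of side $32a$.*

*Proof.* Let the slopes be $v_1,\dots,v_m$. Choose $m$ distinct points of the grid $18b\cdot\{0,\dots,1/\delta-1\}^2$. By solving an assignment problem, number them $g_1,\dots,g_m$ such that $\sum_i\langle g_i,v_i\rangle$ is maximum. Exchanging $g_i$ and $g_j$ does not increase this sum, so
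$$\langle g_i-g_j,\,v_i-v_j\rangle\ge0.$$

Place rod $i$ such that its axis is $\{(x,\,g_i+xv_i):0\le x\le2a\}$. For $i\ne j$ and $x\ge0$, the Euclidean norm satisfies
$$\|(g_i+xv_i)-(g_j+xv_j)\|_2^2\ge\|g_i-g_j\|_2^2\ge(18b)^2.$$
The cross-sections of the two rods at $x$ are thus squares of side $12b$ whose centres have distance at least $18b/\sqrt2>12b$ in the maximum norm. Hence the rods are disjoint. Their union has width $2a$ in $x$, and width at most $(18a-18b)+4a+12b\le32a$ in $y$ and in $z$. ∎

### 5.3 Algorithm for all convex pieces

*Proof of Theorem 6(b).* Each difference body lies in its plank, so it suffices to pack the planks. In each class, apply Lemma 9 to all bundles. Divide the resulting rods into sets of $1/\delta^2$ rods and at most one smaller set, and apply Lemma 10 to each set. A class has at most $9/\delta^2$ bundles, so the number of its cubes is at most
$$10+\delta^2\Big(2\sum_i\frac{c_i}{b}+6\sum_{\mathcal B}\operatorname{mst}(\mathcal B)\Big).$$
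Since $a^3\delta^2=ab^2$, their total volume is
$$O\Big(a^3+\sum_iabc_i+\sum_{\mathcal B}ab^2\operatorname{mst}(\mathcal B)\Big).$$

Now sum over all classes. Each power of two $a\le4$ occurs in $O(\log n)$ classes, so the first terms add up to $O(\log n)$. The second terms add up to $O(V+1)$, and the third terms add up to the sorting cost.

The side of each small cube is a power of two and at most $128$. Insert these cubes, from largest to smallest, into cells of the dyadic subdivision of cubes of side $128$. Always use the first free cell of the right size in depth-first order. Every large cube except the last is then filled completely, which gives the stated number of cubes. All steps use rational numbers of polynomial length and take polynomial time. ∎

## 6 Approximation algorithms for the packing problems

By Theorem 6 and $W\ge\max\{8,V\}$, we have the following statement.

> $(\ast)$ The difference bodies of at most $n$ pieces of size at most $1$, and hence the pieces themselves, can be packed in polynomial time into $O(R(n)W)$ axis-parallel cubes of side $128$.

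For each problem, we choose coordinates in which $W=O(\mathrm{OPT})$. For strips, we need a planar fact.

**Lemma 11.** *Let $\Omega\subseteq[0,1]^2$ be a convex polygon of area $A$ that meets all four sides of the square. Then $|y-x|\le4A$ on all of $\Omega$, or $|x+y-1|\le4A$ on all of $\Omega$.*

*Proof.* The polygon contains a segment with vector $(1,\lambda)$ from the left side to the right side, and a segment with vector $(\mu,1)$ from the bottom to the top. Here $|\lambda|,|\mu|\le1$. The convex hull of two segments has area at least half the absolute determinant of their vectors. So $1-\lambda\mu\le2A$, and hence $|\lambda|\ge1-2A$.

After possibly reflecting the square, we have $\lambda\ge1-2A$. Then $|y-x|\le2A$ at both ends of the first segment, and thus along all of it. Every point of $\Omega$ forms a triangle of area at most $A$ with this segment, so its vertical distance from the segment is at most $2A$. ∎

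*Proof of Theorem 1.* By Lemma 4, $R(n)=n^{o(1)}$.

**(a)** Scale each axis such that the largest width of a piece along it is $1$. This preserves approximation ratios. All sides of an optimal box now have length at least $1$, so $W\le27\,\mathrm{OPT}$. Apply $(\ast)$ and put the cubes in a row.

**(b)** Consider all differences of two vertices of a common piece, and choose three of these vectors with the largest absolute determinant. Apply the linear map that takes them to the standard basis. By Cramer's rule and maximality, every piece now has size at most $1$.

Let $K$ be the convex hull of an optimal packing, with its centroid at the origin. The symmetric convex body $K-K$ contains the standard basis, so
$$[-1,1]^3\subseteq3(K-K)\subseteq12K.$$
The halo therefore lies in $13K$, and $W\le13^3\,\mathrm{OPT}$. Apply $(\ast)$, put the cubes in a row, and undo the linear map.

**(c)** Scale the $z$-axis such that the largest height of a piece is $1$. Then $\mathrm{OPT}\ge1$. The reach $\Omega(P)$ of a piece is the Minkowski sum of its shadow and a possibly degenerate rectangle. It is convex and meets all four sides of the square. Let $w$ be the power of two with $w/8<\operatorname{area}\Omega(P)\le w/4$. By Lemma 11, the reach lies in one of the bands $|y-x|\le w$ and $|x+y-1|\le w$.

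Partition the pieces into $O(\log(2/\omega))$ families according to $w$ and the band. We pack each family within height $O(R(n)\,\mathrm{OPT})$ and place the families on top of each other.

Consider one family. By symmetry, its band is $|y-x|\le w$. We work in the coordinates
$$\Big(x,\ \frac{y-x+w}{2w},\ z\Big).$$
In these coordinates, every reach of the family lies in $[0,1]^2$ and has area greater than $1/16$. The optimal packing places the family inside $[0,1]^2\times[0,\mathrm{OPT}]$. So its pieces have size at most $1$, and $W\le27\,\mathrm{OPT}$ holds for each of its subfamilies.

The inradius of a convex polygon is at least its area divided by its perimeter. Hence every reach contains a disk of radius $1/64$, and therefore a cell of the grid of side $1/128$. Split the family into $O(1)$ subfamilies such that the reaches in each subfamily contain a common cell $\Sigma$.

Apply $(\ast)$ to a subfamily. Split the difference bodies in each cube into $O(1)$ parts, according to the cell of the grid of side $1/128$ that contains the projection of their centre. Translate each part horizontally so that this cell becomes $\Sigma$, and give each part a layer of height $128$ of its own. The total height is $O(R(n)\,\mathrm{OPT})$.

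Consider a placed body $o+(P-P)$. The projection of $o$ lies in $\Omega(P)$. By the definition of the reach, there is a translate $P'$ of $P$ that contains $o$ and whose shadow lies in the cross-section of the original strip. We can find it by linear programming. Since $o\in P'$, we have $P'\subseteq o+(P-P)$. These translates therefore form a packing in the strip, within the same height.

**(d)** The pieces have size at most $1$, and $W\le27\,\mathrm{OPT}$. Apply $(\ast)$. Call the corner of the bounding box of a piece with the smallest coordinates its *anchor*. Split the pieces in each cube into $O(\eta^{-3})$ parts, according to the cell of a grid of side $\eta$ that contains the anchor. Translate each part so that this cell becomes $[0,\eta]^3$. All widths are at most $1-\eta$, so the part then lies in a unit cube. ∎

*Proof of Theorem 2.* For a bundle $\mathcal B$ of $m\ge1$ planks, we have $\#N_\rho(\mathcal B)\le\min\{m,25/\rho^2\}$ and $\tau m\le1$. Lemma 7 thus gives $\operatorname{mst}(\mathcal B)=O(\sqrt m)$. A class has at most $9/\delta^2$ bundles and at most $n$ planks. By the Cauchy–Schwarz inequality, its contribution to the sorting cost is
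$$O\big(ab^2\sqrt n/\delta\big)=O\big(a^2b\sqrt n\big).$$
Summing over the six permutations and all powers of two $b\le a\le4$ gives $\operatorname{cost}=O(\sqrt n)$. The cubes from Theorem 6(b), put in a row, form a box of volume $O(V+\sqrt n)$.

The term $V$ is clearly necessary. For the other term, take the $n$ unit disks of [4], every packing of which has a bounding box of volume $\Omega(\sqrt n)$. Enclose each disk in the interior of a polyhedron of bounded diameter and arbitrarily small volume, and scale by a constant. ∎
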